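\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}

\newcommand{\pg}{\overline{P_2+P_3}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}

\begin{document}

\title{Chromatic bounds for ($P_2+P_3$, $H$)-free and\\ ($H$, $\pg$)-free graphs, for every graph $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Char and Karthick found the optimal $\chi$-binding function for ($P_2+P_3$, $\pg$)-free graphs. We replace either of the two forbidden graphs by an arbitrary graph $H$. We prove that ($P_2+P_3$, $H$)-free graphs have a linear $\chi$-binding function if and only if the complement of $H$ is a forest, and that the same holds with $2K_2$ in place of $P_2+P_3$. For ($H$, $\pg$)-free graphs we determine the order of the optimal $\chi$-binding function. There is no such function unless $H$ is a forest. It is linear if the edges of the forest $H$ split into a matching and a star forest, and it has order $\omega^2$ for every other forest, although the fractional chromatic number remains linear. The upper bounds come from a structure theorem for the large cliques of $\pg$-free graphs that exclude a forest.
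\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The path, cycle and complete graph on $\ell$ vertices are $P_\ell$, $C_\ell$ and $K_\ell$. We write $\overline G$ for the complement of $G$, $G+H$ for a disjoint union, and $mG$ for the disjoint union of $m$ copies of $G$. A graph is \emph{$(H_1,H_2)$-free} if neither $H_1$ nor $H_2$ is an induced subgraph of it. A \emph{star forest} is a disjoint union of stars. The graph $\pg$, also called the \emph{paraglider}, consists of a $K_2+K_1$ and two nonadjacent vertices complete to it.

The symbols $\chi,\chi_f,\omega,\theta,\alpha$ stand for the chromatic, fractional chromatic, clique, clique covering and stability numbers. When we apply them to a vertex set, we mean the subgraph that it induces. For a class $\mathcal C$ closed under induced subgraphs, let $f(x)=\sup\{\chi(G): G\in\mathcal C,\ \omega(G)\le x\}$. If $f$ is finite, then $\mathcal C$ is \emph{$\chi$-bounded} and $f$ is its \emph{optimal $\chi$-binding function}. If $f(x)=O(x)$, then $\mathcal C$ is \emph{linearly $\chi$-bounded}.

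Gy\'arf\'as~\cite{Gy} asked for the optimal $\chi$-binding function of $(F,\overline F)$-free graphs, where $F$ is a forest. For $F=P_2+P_3$, Char and Karthick~\cite{CK} showed that it is $\max\{x+3,\lfloor 3x/2\rfloor-1\}$ when $x\ge3$. Theirs is one of many results in which $P_2+P_3$ or its complement is excluded together with a second graph. These results are all instances of the following question.

\begin{problem}\label{prob}
For which graphs $H$ is the class of $(P_2+P_3,H)$-free graphs linearly $\chi$-bounded? For which $H$ is the class of $(H,\pg)$-free graphs linearly $\chi$-bounded?
\end{problem}

With no second graph excluded, Wagon~\cite{Wa} gave a quadratic bound for $2K_2$-free graphs. Bharathi and Choudum~\cite{BC} gave a cubic bound for $(P_2+P_3)$-free graphs, and Chen~\cite{Ch} recently improved it by a logarithmic factor. Linear bounds in the first part of Problem~\ref{prob} have been proved for particular graphs $H$; see for instance \cite{BC,BRSV,LWL}. In the second part, Huang and Karthick~\cite{HK} proved a linear bound for $H=P_5$. The closest general result that we know is due to Nguyen and Oum~\cite{NO}. Using a theorem of Fox, Nenadov and Pham, they showed that $(F,C_4)$-free graphs are linearly $\chi$-bounded for every forest $F$. Note that $C_4$ is an induced subgraph of $\pg$.

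We answer both parts of Problem~\ref{prob}.

\begin{thm}\label{thm:one}
For every graph $H$, the following are equivalent.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The class of $(P_2+P_3,H)$-free graphs is linearly $\chi$-bounded.
\item The class of $(2K_2,H)$-free graphs is linearly $\chi$-bounded.
\item $\overline H$ is a forest.
\end{enumerate}
\end{thm}

In view of this theorem and of \cite{NO}, one might expect a linear bound in the second part whenever $H$ is a forest. This is false. Call a forest \emph{tame} if its edge set can be partitioned into a matching and the edge set of a star forest.

\begin{thm}\label{thm:two}
Let $H$ be a graph, and let $\mathcal C$ be the class of $(H,\pg)$-free graphs.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $H$ is not a forest, then $\mathcal C$ is not $\chi$-bounded.
\item If $H$ is a tame forest, then $\mathcal C$ is linearly $\chi$-bounded.
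\item If $H$ is any other forest, then the optimal $\chi$-binding function $f$ of $\mathcal C$ satisfies $x^2\le f(x)\le Cx^2$, where $C$ depends only on $H$.
\end{enumerate}
\end{thm}

Every forest with no two adjacent vertices of degree at least three is tame, so (ii) covers all paths and all subdivided stars. To see this, root each component at a leaf, put the edges from vertices of degree at least three to their children in the star forest, and alternate the two kinds of edge at vertices of degree two. On the other hand, the eight-vertex tree with three consecutive vertices of degree three is not tame. Each of these three would be the center of a star, so both edges between them would lie in the matching.

The quadratic growth in (iii) does not occur for clique covers or for fractional colorings.

\begin{thm}\label{thm:three}
For every forest $F$ there is a constant $C$ such that every $(F,\pg)$-free graph $G$ satisfies $\theta(G)\le C\alpha(G)$ and $\chi_f(G)\le C\omega(G)$.
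\end{thm}

The lower bounds come from two families of graphs.

\begin{enumerate}[leftmargin=1.1cm,label=(\Roman*)]
\item By a theorem of Erd\H os~\cite{Er}, for every $\ell\ge4$ there are $n$-vertex graphs $R$ with no cycle of length at most $\ell$ and with $\alpha(R)=o(n)$. They are $\pg$-free and triangle-free, and have unbounded chromatic number. Their complements are $2K_2$-free, with $\chi(\overline R)\ge n/2$ and $\omega(\overline R)=o(n)$. This use of the complements is known; see \cite{Gy,BRSV}.

\item For $k\ge1$, let $n=k^22^{k^2}$. The vertices of $G_k$ are the triples $(v,i,e)$, where $1\le i\le k$, $e$ is a $k$-element subset of $\{1,\dots,n\}$, and $v\in e$. There are two types of edges:
\begin{itemize}[noitemsep]
\item $(v,i,e)$ is adjacent to $(v,j,e')$ whenever $i\ne j$;
\item $(v,i,e)$ is adjacent to $(v',i,e)$ whenever $v\ne v'$.
\end{itemize}
The first type forms a complete $k$-partite graph $M_v$ for each $v$. The second type forms disjoint cliques of size $k$.
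\end{enumerate}

\begin{proof}[\bf Proof of the lower bounds in Theorems~\ref{thm:one} and \ref{thm:two}]
The graphs in (I), with $\ell\ge|V(H)|$, prove Theorem~\ref{thm:two}(i). They also show that (b) implies (c) in Theorem~\ref{thm:one}.

Now consider $G_k$. No triangle has edges of both types, so $\omega(G_k)=k$. Two nonadjacent vertices of $M_v$ have all their common neighbors in $M_v$, which has no induced $K_2+K_1$. If $(v,i,e)$ and $(v',i',e')$ are nonadjacent and $v\ne v'$, then their only possible common neighbors are $(v,i',e')$ and $(v',i,e)$. Hence $G_k$ is $\pg$-free. In an induced forest of $G_k$, the edges of the first type form a star forest and those of the second type form a matching. So every induced forest of $G_k$ is tame.

We bound $\chi(G_k)$ by a pigeonhole argument in the style of Descartes~\cite{De}. Suppose that $G_k$ is colored with fewer than $k^2$ colors. The $k$ parts of $M_v$ use disjoint sets of colors, so one of them uses fewer than $k$. Label $v$ by the index of this part and its set of colors. There are at most $k2^{k^2}$ labels, so the members of some $k$-element set $e$ have the same label $(i,J)$. Then the clique $\{(v,i,e):v\in e\}$ uses only colors from $J$, although $|J|<k$. This contradiction gives $\chi(G_k)\ge k^2$, the lower bound in Theorem~\ref{thm:two}(iii).
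\end{proof}

The upper bounds rest on the next theorem. Call a vertex set \emph{multipartite} if it induces a complete multipartite graph, that is, a $(K_2+K_1)$-free graph. Its \emph{parts} are its maximal stable subsets.

\begin{thm}\label{thm:structure}
For every forest $F$ there is an integer $c$ with the following property. Every $(F,\pg)$-free graph $G$ has a partition of $V(G)$ into multipartite sets, called \emph{homes}, and has sets $P(v)\subseteq V(G)$ with $\alpha(P(v))\le c$ for $v\in V(G)$, such that every clique with more than $c$ vertices contains a tied pair. Here distinct vertices $u,v$ are \emph{tied} if they lie in the same home, or $u\in P(v)$, or $v\in P(u)$.
\end{thm}

Once the tied edges have been separated, only cliques of bounded size remain. We then apply the Gy\'arf\'as--Sumner conjecture, which was recently proved by Hodor, Illingworth, Micek and Steiner.

\begin{thm}[\cite{HIMS}]\label{thm:GS}
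For every forest $F$ and integer $c$ there is an integer $g$ such that every $F$-free graph with clique number at most $c$ is $g$-colorable.
\end{thm}

Some input of this kind is needed, because Theorem~\ref{thm:two} includes the triangle-free case of that conjecture. We do not determine the best constants in our bounds, and we do not settle the question of Gy\'arf\'as for a general forest $F$.

Section~\ref{sec:prop} collects properties of $\pg$-free graphs. Section~\ref{sec:struc} proves Theorem~\ref{thm:structure}, and Section~\ref{sec:col} completes the proofs of Theorems~\ref{thm:one}--\ref{thm:three}.

\section{Properties of $\pg$-free graphs}\label{sec:prop}

In this section $G$ is a $\pg$-free graph and $m\ge2$ is an integer. As in the work of Kierstead and Penrice~\cite{KP}, we organize $G$ around its complete multipartite subgraphs. A \emph{block} is a maximal multipartite set with at least three parts of size at least two. A \emph{bundle} is a set that induces $mK_m$.

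\begin{enumerate}[leftmargin=1.2cm,label=(R\arabic*)]
\item\label{R1} {\it The common neighbors of two nonadjacent vertices form a multipartite set. Equivalently, the common neighbors of an induced $K_2+K_1$ form a clique.}

This restates that $G$ is $\pg$-free.

\item\label{R2} {\it If $B$ is a block and $x\notin B$, then $N(x)\cap B$ is a clique.}

{\it Proof.} Suppose that $x$ has two neighbors in a part $A$ of $B$. By \ref{R1}, $(B\sm A)\cup\{x\}$ is multipartite. So $x$ is complete to all parts other than $A$, except possibly one, to which it is anticomplete. In particular $x$ is complete to a part $A'\ne A$ of size at least two. The same argument applied to $A'$ shows that $x$ is complete to $A$. Thus $B\cup\{x\}$ is multipartite, contrary to maximality. $\diamond$

\item\label{R3} {\it Two distinct blocks intersect in a clique.}

{\it Proof.} Suppose that a block $B$ contains two vertices of a part $A$ of a block $B'$. Then $B'\sm A\subseteq B$ by \ref{R2}. The set $B'\sm A$ has two nonadjacent vertices and is complete to $A$, so \ref{R2} also gives $A\subseteq B$. Hence $B'=B$. $\diamond$

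\item\label{R4} {\it A multipartite set contains at most $m$ vertices of a bundle. Any set $X$ contains at most $m\,\alpha(X)$ vertices of a bundle.}

{\it Proof.} A multipartite subset of a bundle is a clique or a stable set. The set $X$ meets at most $\alpha(X)$ components of the bundle. $\diamond$
\end{enumerate}

We use two known results. The first is the cubic bound of \cite{BC}, stated for the complement.

\begin{thm}[\cite{BC}]\label{thm:BC}
Every $\pg$-free graph with stability number $a$ can be covered by $a(a+1)(a+2)/6\le a^3$ cliques.
\end{thm}

In particular, every $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:size}
|X|\le\alpha(X)^3\,\omega(G).
\end{equation}

\begin{thm}[Chudnovsky and Seymour \cite{CS}]\label{thm:CS}
If $H_1$ is a disjoint union of complete graphs and $H_2$ is complete multipartite, then there is $k$ such that the vertex set of every $(H_1,H_2)$-free graph has a partition $(X,Y)$ with $\alpha(X)\le k$ and $\omega(Y)\le k$.
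\end{thm}

\begin{lemma}\label{lem:cover}
There is $k=k(m)$ such that every set $U\subseteq V(G)$ containing no bundle is covered by at most $k$ blocks, a set of stability number at most $k$, and a set of clique number at most $k$.
\end{lemma}

\begin{proof}
Let $H_2$ be the complete multipartite graph with $m^2$ parts of size $m^2$. For $j=1,2,\dots$, as long as possible, choose a set $W_j\subseteq U\sm(B_1\cup\dots\cup B_{j-1})$ inducing $H_2$, and a block $B_j\supseteq W_j$.

Suppose that $W_m$ exists. For $j=m,m-1,\dots,1$ in turn, choose a clique of size $m$ in $W_j$ that is anticomplete to the cliques chosen before. This is possible because those cliques have fewer than $m^2$ vertices in total, all outside $B_j$, and by \ref{R2} each of these vertices has at most one neighbor in each part of $W_j$. The $m$ cliques form a bundle, a contradiction.

So the process stops with fewer than $m$ blocks. The rest of $U$ induces an $(mK_m,H_2)$-free graph, and Theorem~\ref{thm:CS} applies.
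\end{proof}

\section{$\pg$-free graphs that exclude a forest}\label{sec:struc}

From now on $F$ is a fixed forest and $G$ is $(F,\pg)$-free. Fix a tree $T$ with $h\ge2$ vertices that has $F$ as an induced subgraph, and fix a root $r$ of $T$. Thus $G$ is $T$-free.

If $F$ is tame, we choose $T$ to be tame, with $r$ not covered by the matching. To do so, pick a vertex of degree at most one in each component of $F$. If it is covered by the matching, attach a pendant star edge to it and pick the new end instead. Then add a star with center $r$ and one leaf for each component, and match its leaves to the picked vertices.

Put
\[
a_0=0,\qquad a_{i+1}=24h(a_i+4),\qquad m=4h(a_h+3).
\]
Note that $m\ge a_h\ge(24h)^2$. All bundles below refer to this $m$.

\subsection{Fans and frames}

We first describe a way to grow an induced tree from block to block. Let $A$ be a part of a block $B$. A \emph{fan} on $A$ is a set of pairs $(y,x)$ with $y\in A$, called \emph{links}, of one of two kinds.
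\begin{itemize}
\item A \emph{short} fan consists of the links $(y,y)$ for $m$ vertices $y\in A$.
\item A \emph{long} fan is given by $m$ bundles outside $B$, such that every vertex of these bundles has a neighbor in $A$, and no vertex of $A$ has neighbors in two of the bundles. Its links are the $m^3$ pairs $(y,x)$, where $x$ is in one of the bundles and $y$ is its neighbor in $A$. This neighbor is unique by \ref{R2}.
\end{itemize}
Let $(y,x)$ be a uniformly random link of a fan. By \ref{R1}, \ref{R3} and \ref{R4}, the following hold.
\begin{enumerate}[leftmargin=1.2cm,label=(F\arabic*),noitemsep]
\item\label{F1} A set of stability number at most $a$ contains $y$ with probability at most $a/m$, and likewise for $x$.
\item\label{F2} A block other than $B$ contains $y$ with probability at most $1/m$, and likewise for $x$.
\item\label{F3} If the fan is long, two given nonadjacent vertices are both adjacent to $x$ with probability at most $1/m$.
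\end{enumerate}

We define short and long \emph{frames} $\Phi$ on a block $B$ recursively, together with a set $Z(\Phi)$ called the \emph{guard}. The guard consists of the vertices that obstruct too many ways of continuing a tree.

A frame of depth $0$, of either kind, is just the block $B$, and its guard is empty. A short (long) frame of depth $i+1$ on $B$ consists of two short (long) fans on distinct parts of $B$ and, for each of their links $\lambda=(y,x)$, a short (long) frame $\Phi_\lambda$ of depth $i$ on a block $B_\lambda\ne B$, with $x\in B_\lambda\sm Z(\Phi_\lambda)$. In the long case we also require that
\begin{itemize}[noitemsep]
\item $y\notin B_\lambda\cup Z(\Phi_\lambda)$, and
\item if $i\ge1$, then $x$ lies in one of the two parts that carry the fans of $\Phi_\lambda$.
\end{itemize}
The \emph{shadow} of $\lambda$ is $Z(\Phi_\lambda)\cup B_\lambda$ in the short case, and $Z(\Phi_\lambda)\cup B_\lambda\cup N(x)$ in the long case. A vertex belongs to $Z(\Phi)$ if, for one of the two fans, it lies in the shadow of a random link with probability more than $1/(4h)$.

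\begin{lemma}\label{lem:guard}
Every frame $\Phi$ of depth $i$ satisfies $\alpha(Z(\Phi))\le a_i$.
\end{lemma}

\begin{proof}
We use induction on the depth. Let $\Phi$ have depth $i+1$. Fix one of its fans, and a stable set $I$ of vertices that belong to the guard because of this fan. For each vertex of $I$, one of the random sets $Z(\Phi_\lambda)$, $B_\lambda$ and (in the long case) $N(x)$ contains it with probability more than $1/(12h)$. Divide $I$ into three classes accordingly.

Since $|I\cap Z(\Phi_\lambda)|\le a_i$ for every $\lambda$, the first class has at most $12ha_i$ vertices. Two vertices of $I$ lie together in at most one block by \ref{R3}. Since $x\in B_\lambda\ne B$, they both lie in $B_\lambda$ with probability at most $1/m$ by \ref{F2}. If the second class had $24h$ vertices, then $B_\lambda$ would contain one of them with probability more than $2-\binom{24h}{2}/m>1$. So this class has fewer than $24h$ vertices. By \ref{F3}, the same argument applies to the third class. Adding over both fans gives $\alpha(Z(\Phi))\le2(12ha_i+48h)=a_{i+1}$.
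\end{proof}

\begin{lemma}\label{lem:embed}
$G$ has no short frame of depth $h$. If $F$ is tame, then $G$ has no long frame of depth $h$.
\end{lemma}

\begin{proof}
Call $(X,\mathcal F)$ a \emph{state} if $\mathcal F$ is a set of at most $h$ frames of depth at most $h$ on distinct blocks, and $X$ is a set of at most $2h$ vertices that is disjoint from all their guards. Given a state, let $\Phi\in\mathcal F$ be a frame on $B$, and fix one of its fans. We claim that this fan has a link $\lambda=(y,x)$ such that:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $X$ is disjoint from the shadow of $\lambda$;
\item $y\notin X$, and $y$ has no neighbor in $X\sm B$;
\item neither $y$ nor $x$ lies in the guard of a member of $\mathcal F$, or in the block of a member other than $\Phi$.
\end{enumerate}
Since $X\cap Z(\Phi)=\es$, a random link violates (1) with probability at most $1/2$. In (2), each vertex of $X$ excludes at most one choice of $y$, by \ref{R2}. So by \ref{F1}, \ref{F2} and Lemma~\ref{lem:guard}, a random link violates (2) or (3) with probability at most $2h/m+2h(a_h+1)/m<1/2$. This proves the claim.

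A \emph{step} adds $y,x$ to $X$ and $\Phi_\lambda$ to $\mathcal F$. By (1)--(3) and the definition of a frame, the blocks remain distinct and $X$ remains disjoint from all guards. After the step, $X\cap B_\lambda=\{x\}$, the set $X\cap B$ has gained only $y$, and the intersections of $X$ with the other blocks of $\mathcal F$ are unchanged. The only new edges of $G[X]$ join $y$ to vertices of $X\cap B$, apart from the edge $yx$ in the long case.

Now suppose that $\Phi$ is a frame of depth $h$. Since $m>a_h$, a part carrying one of its fans has a vertex $v\notin Z(\Phi)$. Start from the state $(\{v\},\{\Phi\})$ and map $r$ to $v$. We will take at most $h-1$ steps, so the size bounds for a state always hold.

Suppose first that $\Phi$ is short. Process the vertices of $T$ from the root downwards. When a vertex is processed, its image $u$ has its own frame, of positive depth, whose block meets $X$ only in $u$. Take a fan of this frame on a part not containing $u$, and make one step in this fan for each child. The new vertices lie in one part, so they are pairwise nonadjacent, and their only neighbor in $X$ is $u$. We obtain an induced copy of $T$, a contradiction.

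Suppose next that $\Phi$ is long and $F$ is tame. Deleting the matching partitions $T$ into stars, some of which may be single vertices. Call the vertex of a star nearest to $r$ its \emph{entry}. An entry has no matching edge to a child. Process the stars from the root downwards. When a star $S$ is processed, the image $u$ of its entry has its own frame, of positive depth, whose block meets $X$ only in $u$. Moreover $u$ lies in a part that carries a fan. For each other vertex of $S$, make a step in that fan if the vertex is on the same side of the bipartition of $S$ as the entry, and in the other fan otherwise. Map the vertex to $y$, and map its partner in the matching, if it has one, to $x$. Again the images induce $T$, a contradiction.
\end{proof}

\subsection{Homes}

\begin{lemma}\label{lem:home}
There is a map $\beta$, defined on a subset of $V(G)$, that assigns to a vertex $v$ a block $\beta(v)$ containing it, with the following property. For every block $B$ we can write $B\sm\beta^{-1}(B)=D_B\cup E_B$, where $\alpha(D_B)\le2m$ and $E_B$ is stable.
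\end{lemma}

\begin{proof}
By induction on $i\ge1$, discarding the last level of a short frame of depth $i$ leaves a short frame of depth $i-1$ whose guard is contained in the old guard. So by Lemma~\ref{lem:embed}, every short frame has depth less than $h$.

On each block $B$ choose a short frame of maximum depth $d(B)$, and let $Z_B$ be its guard. If $v\in B\sm Z_B$ for some block $B$, let $\beta(v)$ be such a block with $d(B)$ maximum.

Fix $B$, and let $Y$ be the set of vertices $y\in B\sm Z_B$ with $\beta(y)\ne B$. For $y\in Y$ we have $d(\beta(y))\ge d(B)$, so $\beta(y)$ has a short frame of depth $d(B)$ whose guard does not contain $y$. If two parts of $B$ each contained $m$ vertices of $Y$, we would obtain a short frame of depth $d(B)+1$ on $B$. Hence $Y$ is the union of a stable set $E_B$ and a set of stability number less than $m$. Since $\alpha(Z_B)\le a_h\le m$, the lemma follows.
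\end{proof}

The \emph{homes} are the nonempty sets $\beta^{-1}(B)$, together with the singletons $\{v\}$ for which $\beta(v)$ is undefined. They are multipartite and partition $V(G)$. A \emph{cell} is a part of a home. Thus cells are stable, and a home has at most $\omega(G)$ cells. Lemmas~\ref{lem:cover} and \ref{lem:home} give the following, with $b=(2m+1)k(m)$.

\begin{lemma}\label{lem:cover2}
Every set $U\subseteq V(G)$ containing no bundle is covered by at most $b$ homes, a set $D(U)$ with $\alpha(D(U))\le b$, and a set of clique number at most $b$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:structure}}

We define sets $V_0\supseteq V_1\supseteq\dots\supseteq V_h$, and a set $P_i(y)$ for each $y\in V_i$. Let $V_0=V(G)$ and $P_0(y)=\es$. For $y\in V_i$, put
\[
U_i(y)=\{x\in N(y)\cap V_i : y\notin P_i(x)\}.
\]
Let $V_{i+1}$ consist of the vertices $y\in V_i$ for which $U_i(y)$ contains a bundle, and fix such a bundle $W_{i+1}(y)$. Let $P_{i+1}(y)$ be the set of vertices that are complete to some induced $K_2+K_1$ in $W_{i+1}(y)$. By \ref{R1}, this set is a union of at most $m^6$ cliques, each containing $y$. By \ref{R4}, every vertex outside it has at most $m$ neighbors in $W_{i+1}(y)$.

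We claim that $V_h=\es$. Otherwise map $r$ into $V_h$, and embed $T$ one vertex at a time. A vertex at distance $h-i$ from $r$ is mapped to some $y\in V_i$, and its children are mapped into $W_i(y)$. When we choose a child of $y$, each other vertex $z$ already chosen is the parent of $y$, a nonneighbor of $y$, or an earlier child of $y$. In the first two cases $z\notin P_i(y)$, and in the third $z\in W_i(y)$. So $z$ has at most $m$ neighbors in $W_i(y)$. As $h(m+1)<m^2$, some unused vertex of $W_i(y)$ is adjacent to no chosen vertex except $y$. This yields an induced $T$, and proves the claim.

For each vertex $y$, let $i(y)<h$ be the largest $i$ with $y\in V_i$. Then $U_{i(y)}(y)$ contains no bundle, so we may put
\[
P(y)=D\big(U_{i(y)}(y)\big)\cup P_0(y)\cup\dots\cup P_{i(y)}(y).
\]
Let $c=2b+1+hm^6$, so that $\alpha(P(y))\le c$. Let $Q$ be a nonempty clique with no tied pair, and choose $y\in Q$ with $i=i(y)$ minimum. Then $Q\subseteq V_i$, and $y\notin P_i(x)$ for all $x\in Q\sm\{y\}$. Hence $Q\sm\{y\}\subseteq U_i(y)$. The set $Q\sm\{y\}$ avoids $D(U_i(y))$ and meets each home at most once. By Lemma~\ref{lem:cover2}, $|Q|\le2b+1\le c$. \hfill$\Box$

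\section{Proofs of Theorems~\ref{thm:one}, \ref{thm:two} and \ref{thm:three}}\label{sec:col}

We keep the notation of Section~\ref{sec:struc}, write $\omega=\omega(G)$ and $\alpha=\alpha(G)$, and take $g$ from Theorem~\ref{thm:GS} for $F$ and $c$. Implied constants depend only on $F$. By Theorems~\ref{thm:structure} and \ref{thm:GS}, a set in which no two adjacent vertices are tied is $g$-colorable. We also use the fact that a digraph with maximum outdegree $d$ has a $2d$-degenerate underlying graph, and so has a proper coloring with $2d+1$ colors.

\subsection{Colorings}

\begin{lemma}\label{lem:quad}
We have $\chi(G)=O(\omega^2)$. Moreover, if every vertex of a set $X$ has at most $m^3\omega$ neighbors in $X$ within its own home, then $\chi(X)=O(\omega)$.
\end{lemma}

\begin{proof}
Direct an arc from each vertex $v$ to every other vertex of $P(v)$. By \eqref{eq:size}, this digraph has a proper coloring with $2c^3\omega+1$ colors. Number the cells of each home from $1$ to at most $\omega$, and classify the vertices by their color and the number of their cell. No class has two adjacent tied vertices, so $\chi(G)\le g\omega(2c^3\omega+1)$.

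For the second statement, restrict the digraph to $X$, and add an arc from each vertex to each of its neighbors in the same home. The outdegrees are at most $(c^3+m^3)\omega$, and each class of a proper coloring of this digraph is $g$-colorable in $G$.
\end{proof}

\begin{lemma}\label{lem:lin}
If $F$ is tame, then $\chi(G)=O(\omega)$.
\end{lemma}

\begin{proof}
We define sets $S_0\supseteq\dots\supseteq S_h$. For each cell $C$ meeting $S_i$ we also define a long frame $\Phi_i(C)$ of depth $i$ on the block $\beta(C)$ assigned to the vertices of $C$. We write $\Phi_i(x)=\Phi_i(C)$ for $x\in C\cap S_i$. Let $S_0$ be the domain of $\beta$, with the frames of depth $0$.

Given $S_i$, a cell $C$ meeting it, and $Y\subseteq C\cap S_i$, put
\[
N_i(Y)=\{x\in S_i\sm\beta(C): x\text{ has a neighbor }y\in Y\text{ with }y\notin\beta(x)\cup Z(\Phi_i(x))\}.
\]
Call $C$ \emph{rich} (at stage $i$) if $C\cap S_i$ has $m$ disjoint subsets $Y$ for each of which $N_i(Y)$ contains a bundle. By \ref{R2}, these bundles give a long fan on the part of $\beta(C)$ containing $C$. If $C$ is rich and its home has another rich cell, then their two fans and the frames $\Phi_i(x)$ form a long frame $\Phi_{i+1}(C)$. Let $S_{i+1}$ be the union of the sets $(C\cap S_i)\sm Z(\Phi_{i+1}(C))$ over all such $C$. Each $x\in S_{i+1}$ lies outside the guard of its frame and in a part carrying one of its fans, as the next stage requires.

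By Lemma~\ref{lem:embed}, $S_h=\es$. The second statement of Lemma~\ref{lem:quad} applies to $V(G)\sm S_0$. It therefore suffices to fix $i<h$ and color $S_i\sm S_{i+1}$ with $O(\omega)$ colors.

Let $C$ be a cell that meets $S_i$ and is not rich. Take a maximal family of disjoint sets $Y\subseteq C\cap S_i$ such that $|Y|\le m^2$ and $N_i(Y)$ contains a bundle. Let $Y_C$ be the rest of $C\cap S_i$. Then $Y_C$ omits fewer than $m^3$ vertices of $C\cap S_i$, and $N_i(Y_C)$ contains no bundle.

Let $L$ be the union of the sets $Y_C$. Let $L'$ consist of the vertices of $S_i$ whose cell is the only rich cell of its home, and let $L''$ be the rest of $S_i\sm S_{i+1}$. The set $L'$ meets each home in a stable set. The set $L''$ meets each cell in at most $m^3$ vertices; for rich cells this follows from Lemma~\ref{lem:guard}. So Lemma~\ref{lem:quad} colors $L'$ and $L''$ with $O(\omega)$ colors.

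To color $L$, form a digraph whose nodes are the nonempty sets $Y_C$. Direct an arc from $Y_C$ to a different node $Y_{C'}$ if one of the following holds:
\begin{itemize}[noitemsep]
\item $C'$ lies in the same home as $C$;
\item $C'$ lies in one of the homes given by Lemma~\ref{lem:cover2} for $N_i(Y_C)$;
\item $Y_{C'}$ meets $D(N_i(Y_C))\cup D_{\beta(C)}\cup Z(\Phi_i(C))$.
\end{itemize}
A home has at most $\omega$ cells, and the set in the last item has bounded stability number. By \eqref{eq:size}, the outdegrees are $O(\omega)$. Color the digraph properly with $O(\omega)$ colors, and give each vertex of $L$ the color of its node. By Theorem~\ref{thm:GS}, it remains to bound the size of a monochromatic clique $Q\subseteq L$.

The vertices of $Q$ lie in distinct nodes, and there are no arcs between these nodes. For each $x\in Q$, the stable set $E_{\beta(x)}$ contains at most one vertex of $Q$. Hence some $y\in Q$ lies in $E_{\beta(x)}$ for at most one $x\in Q$. Let $y\in Y_C$ and $B=\beta(C)$. There are three possibilities for $x\in Q\sm\{y\}$.
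\begin{itemize}[noitemsep]
\item $x\in B$. As there is no arc from $Y_C$ to the node of $x$, we have $x\in E_B$. There is at most one such $x$.
\item $x\in N_i(Y_C)$. For the same reason, $x$ lies in the set of clique number at most $b$ from Lemma~\ref{lem:cover2}. There are at most $b$ such $x$.
\item $y\in\beta(x)\cup Z(\Phi_i(x))$. As there is no arc from the node of $x$ to $Y_C$, we have $y\in E_{\beta(x)}$. There is at most one such $x$.
\end{itemize}
Thus $|Q|\le b+3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}]
Part (i) and the lower bound in (iii) were proved in the introduction. The upper bounds are Lemmas~\ref{lem:quad} and \ref{lem:lin}, with $F=H$.
\end{proof}

\subsection{Clique covers}

We first find a fractional clique cover of weight $O(\alpha)$, and then round it. Put $c_1=4c^3g$.

\begin{lemma}\label{lem:frac}
Let $\mu:V(G)\to\mathbb R_{\ge0}$ give total weight at most $1$ to every clique. Then there is a random stable set that contains each vertex $v$ with probability at least $\mu(v)/c_1$.
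\end{lemma}

\begin{proof}
For a cell $C$, let $p_C=\max_{v\in C}\mu(v)$. These numbers sum to at most $1$ over the cells of a home. Independently in each home, choose at most one cell, taking $C$ with probability $p_C$. Then select each vertex $v$ of a chosen cell $C$ independently with probability $\mu(v)/(2c^3p_C)$. Thus $v$ is selected with probability $\mu(v)/(2c^3)$.

Discard a selected vertex $v$ if it has a selected neighbor in $P(v)$. Given that $v$ is selected, a neighbor $u$ is selected with probability $0$ if it is in the same home, and with probability $\mu(u)/(2c^3)$ otherwise. By Theorem~\ref{thm:BC}, $P(v)$ has weight at most $c^3$. So $v$ is discarded with conditional probability at most $1/2$. No two adjacent surviving vertices are tied. Color the survivors with $g$ colors, and take a uniformly random color class.
\end{proof}

\begin{lemma}\label{lem:half}
One can delete $O(\alpha)$ cliques from $G$ so that the remaining graph has stability number at most $\alpha/2$.
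\end{lemma}

\begin{proof}
Every $\mu$ as in Lemma~\ref{lem:frac} has total weight at most $c_1\alpha$. By linear programming duality, there are weights $t_K\ge0$ on the cliques $K$ of $G$ with $\sum_Kt_K\le c_1\alpha$ and $\sum_{K\ni v}t_K\ge1$ for every $v$. Subsets of cliques are cliques, so we may assume that $\sum_{K\ni v}t_K=1$ for every $v$. Put $t(u,v)=\sum_{K\ni u,v}t_K$. For every vertex $v$ and stable set $I$,
\begin{equation}\label{eq:st}
\sum_{u\in I}t(u,v)\le1 .
\end{equation}

Let $\ell=4cc_1$ and $q=4(c+1)\ell$. For a stable set $I$, let $R(I)$ be the set of vertices $u$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $t(u,v)\ge1/q$ for some $v\in I$, or
\item the sum of $t(u,v)$ over the vertices $v\in I$ in the home of $u$ is at least $1/q$.
\end{enumerate}
Note that $I\subseteq R(I)$. By \eqref{eq:st}, the vertices satisfying (a) for a given $v$ form a set of stability number at most $q$, so $q^3$ cliques cover them. If a home contains $s$ vertices of $I$, then by \eqref{eq:st} each of its cells has at most $qs$ vertices satisfying (b). So $qs$ cliques cover all such vertices of that home. Hence $\theta(R(I))\le(q^3+q)\alpha$.

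For $j=1,\dots,\ell$, let $I_j$ be a maximum stable set of $G-\bigcup_{i<j}R(I_i)$. If $|I_j|\le\alpha/2$ for some $j$, we are done. Otherwise $X=I_1\cup\dots\cup I_\ell$ has $n>\ell\alpha/2$ vertices. Let $\sigma$ be the sum of $t(u,v)$ over the unordered tied pairs in $X$. We estimate $\sigma$ in two ways.

A pair inside one $I_j$ has $t(u,v)=0$, and every other pair in $X$ has $t(u,v)<1/q$ by (a). Each set $P(v)$ contains at most $c\ell$ vertices of $X$. By (b), the pairs within homes contribute at most $n\ell/q$ in total. Therefore
\[
\sigma\le(c+1)\ell n/q=n/4 .
\]

On the other hand, let $s_K=|K\cap X|$, so that $\sum_Kt_Ks_K=n$. By Theorem~\ref{thm:structure} and Tur\'an's theorem, $K\cap X$ contains at least $s_K^2/(2c)-s_K/2$ tied pairs. The Cauchy--Schwarz inequality gives $\sum_Kt_Ks_K^2\ge n^2/(c_1\alpha)>2cn$. Therefore $\sigma>n-n/2=n/2$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
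Lemma~\ref{lem:frac} with $\mu\equiv1/\omega$ gives $\chi_f(G)\le c_1\omega$. Next apply Lemma~\ref{lem:half} to $G$, then to the remaining graph, and so on until no vertex is left. The number of cliques used is $O(\alpha+\alpha/2+\alpha/4+\cdots)=O(\alpha)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:one}]
Since $2K_2$ is an induced subgraph of $P_2+P_3$, (a) implies (b). We showed in the introduction that (b) implies (c). Finally, suppose that $\overline H$ is a forest and $G$ is $(P_2+P_3,H)$-free. Then $\overline G$ is $(\overline H,\pg)$-free, so Theorem~\ref{thm:three} gives $\chi(G)=\theta(\overline G)\le C\alpha(\overline G)=C\omega(G)$.
\end{proof}

\end{document}
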